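\documentclass[aps,noshowkeys,noshowpacs]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Generation of photon pairs at full brightness and near-unit heralding efficiency for small satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A photon pair source on a small satellite must be bright and must deliver both photons of a pair into single-mode optics. In bulk crystals these demands conflict. The best unfiltered design known to us uses two crystals and reaches 99\% heralding efficiency at about 0.4 of the best single-crystal rate. We show theoretically that the conflict can be removed. Two passes through an ordinary crystal, joined by a relay containing one mode-sorting interferometer, give four times the single-crystal rate at 99.6\% efficiency. Each further interferometer squares the remaining loss. Under tight focusing the rate approaches a ceiling that holds for all beam shapes. With lenses alone, $N$ passes give $N^2$ times the rate at efficiency $1-4^{-N}$, which we prove optimal for round lenses at that focusing. The method needs no spectral filter and applies, with walk-off included, to the type of crystal already flown on nanosatellites.
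\end{abstract}

\maketitle

Entangled photons sent from orbit can carry quantum key distribution beyond the reach of optical fiber. Tang \emph{et al.}~\cite{tang} showed that a source based on spontaneous parametric downconversion (SPDC) in a single $\beta$-barium borate (BBO) crystal works on a nanosatellite, with a polarization contrast of $97\pm2$\%. Entanglement has since been distributed from a large satellite~\cite{yin} and generated on a small one~\cite{villar}. The harder task singled out in Ref.~\cite{tang} was to obtain high brightness together with high efficiency, meaning a high pair-to-singles ratio. The first sets the pump power needed on board. The second sets how many detector events are wasted on photons whose partner was never collected.

In a single bulk crystal the two compete. Bennink~\cite{bennink} showed that the pair rate into Gaussian modes has a ceiling that is independent of crystal length. At the brightest focusing the efficiency is about 75\%. Loosening the focus to reach 96\% leaves about 7\% of the rate, a prediction supported by experiment~\cite{dixon}. The conflict arises because the transverse mode structure depends on frequency, and it can be relaxed by discarding part of the spectrum~\cite{sevilla1}.

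The closest work to ours is by Sevilla-Guti\'errez \emph{et al.}~\cite{sevilla2}, who use interference between two crystals to select transverse modes. They obtain efficiencies above 90\% up to a relative brightness of 3.4, and above 99\% at a relative brightness of about 0.4. The latter is nearly twenty times the single-crystal value, but it is a tenth of what two crystals in phase can emit.

\section*{A route past the trade-off}

Efficiency is lost through split pairs, in which one photon occupies the collected mode and its partner does not. If a pair can be born in either of two passes, the two amplitudes interfere~\cite{herzog}. We arrange this interference to be fully constructive for collected pairs and fully destructive for split pairs, at every frequency and up to any chosen mode order. The focus can then be chosen for brightness alone.

Mode selection by two crystals is the idea of Ref.~\cite{sevilla2}, and we claim no novelty for two passes joined only by lenses. Multistage interference has also been used to shape spectra~\cite{li}, and our mode sorter is that of Refs.~\cite{zhou,gu}. In this paper we give relays that cancel split pairs to arbitrary order at no cost in rate. We derive their exact performance and prove limits on what other designs can do.

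The work is theoretical. We report no experiment or simulation, and our results concern source design rather than operation in orbit. Efficiency here means mode-coupling efficiency, before losses in fibers and detectors.

\section*{A multi-pass photon pair source}

We use the standard low-gain paraxial model~\cite{bennink} with a monochromatic pump. The pump, signal and idler modes $u_p,u_s,u_i$ have unit norm in each transverse plane and obey $i\partial_zu_j=-\nabla^2u_j/2k_j$. The wavenumbers in these equations are constant across the band, with $k_p=k_s+k_i$ unless stated otherwise. The collinear phase mismatch $\Delta$ is linear in the detuning and labels the frequency of a pair. One pass through a crystal of length $L$ creates a state $\psi_\Delta$ whose amplitude in any modes $v_s,v_i$ is
\begin{equation}
\langle v_s\otimes v_i|\psi_\Delta\rangle=\int_{-L/2}^{L/2}dz\,e^{i\Delta z}\int d^2x\;u_p\bar v_s\bar v_i .
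\label{eq:state}
\end{equation}
Collecting the signal heralds the unnormalized idler state $h_\Delta=\langle u_s|\psi_\Delta\rangle$. The pair rate and the signal singles rate are
\begin{equation}
C=\int\frac{d\Delta}{2\pi}\,|\langle u_i|h_\Delta\rangle|^2,\qquad
S_s=\int\frac{d\Delta}{2\pi}\,\|h_\Delta\|^2 .
\label{eq:rates}
\end{equation}
We have dropped a common factor fixed by the material and the pump power. The heralding efficiency is $\eta_s=C/S_s$, and $\eta_i$ is defined in the same way. The pair-to-singles ratio is $\sqrt{\eta_s\eta_i}$. We write $C_1$ for the single-pass pair rate and $\mu=k_sk_i/k_p$.

Let the collection modes be Gaussian, and let $\hat n=n_x+n_y$ count the Hermite--Gauss order above the collection mode. If all three beams are even in one coordinate, only even orders are heralded in that coordinate, and we halve its contribution to $\hat n$. For round beams $\hat n$ is then the radial index. In every case $\hat n$ takes non-negative integer values on heralded states, and it vanishes only on the collection mode. Let $\Pi_M$ project onto the values divisible by $M$. The operator $R(\varphi)=e^{i\varphi\hat n}$ is a Gouy phase shift, or fractional Fourier transform, and can be made with lenses~\cite{lohmann}.

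Between passes, a relay restores the pump mode and applies a transverse operator $U$ to each photon. It also compensates dispersion, so that the phase of a collected pair relative to the pump advances by a multiple of $2\pi$ throughout the band. To first order in the detuning this requires a fixed phase and a signal--idler delay. We consider two designs:
\begin{align}
\text{sorter design:}&\quad N=2\text{ passes},& U&=2\Pi_M-1,& M&=2^{m+1};\label{eq:sorter}\\
\text{lens design:}&\quad N\text{ passes},& U&=R(2\pi/N),& M&=N.\label{eq:lens}
\end{align}
The first relay uses $m$ mode-sorting interferometers, each traversed twice (see Methods).

The emitted state is $\Psi_\Delta=\sum_{l=0}^{N-1}(U\otimes U)^l\psi_\Delta$. Since $U^\dagger u_s=u_s$, the heralded state is $\sum_lU^lh_\Delta$. In the sorter design $1+U=2\Pi_M$. In the lens design the sum over roots of unity equals $N\Pi_M$. In both cases,
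\begin{equation}
\langle u_s|\Psi_\Delta\rangle=N\,\Pi_Mh_\Delta ,
\label{eq:cancel}
\end{equation}
and the same holds with signal and idler exchanged. The pair rate is therefore exactly $N^2C_1$, with an unchanged spectrum. Only split pairs of order at least $M$ survive, so both efficiencies tend to one as $M$ grows. This argument holds for any pump shape, focusing or walk-off.

The result takes a closed form for matched focusing, in which the three beams are round Gaussians with a common Rayleigh range $b$ and a focus at the crystal center. This is the brightest Gaussian arrangement~\cite{bennink}. With $\xi=L/2b$ and no walk-off, we find (see Methods)
\begin{equation}
C=N^2\mu\,\frac{2}{\pi}\arctan\xi,\qquad
\eta_s=1-\Big(\frac{k_s}{k_p}\Big)^{2M},\qquad
\eta_i=1-\Big(\frac{k_i}{k_p}\Big)^{2M}.
\label{eq:main}
\end{equation}
For degenerate photons the loss is $4^{-M}$ at every $\xi$.

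\section*{Limits and performance comparison}

Table~\ref{tab} compares Eq.~(\ref{eq:main}) with published results. At efficiencies above 99\%, the sorter design gives about ten times the rate of Ref.~\cite{sevilla2} with the same number of passes. The four-pass lens design gives about forty times that rate.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Design & Passes & Relative rate & Efficiency\\ \hline
Bright focus~\cite{bennink,dixon} & 1 & 1 & 75\%\\
Loose focus~\cite{dixon} & 1 & 0.07 & 96\%\\
Two crystals~\cite{sevilla2} & 2 & up to 3.4 & $>90$\%\\
Two crystals~\cite{sevilla2} & 2 & $\approx0.4$ & $>99$\%\\ \hline
Sorter design, $m=1$ & 2 & 4 & 99.61\%\\
Sorter design, $m=2$ & 2 & 4 & 99.998\%\\
Lens design & 3 & 9 & 98.44\%\\
Lens design & 4 & 16 & 99.61\%\\ \hline
\end{tabular}
\caption{\label{tab}Calculated performance of unfiltered bulk sources. The upper rows are as quoted in the references. The lower rows follow from Eq.~(\ref{eq:main}) for $k_s=k_i$ and ideal relays. Their rates are relative to one pass with the same pump power and matched focusing, and they hold for every $\xi$.}
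\end{table}

No choice of beam shapes does better than the tight-focus limit of Eq.~(\ref{eq:main}). Consider any $N$ passes, with arbitrary pump and collection modes, crystal lengths and poling patterns. Let each relay be passive, with a transverse action that is independent of frequency apart from a scalar factor. Then
\begin{equation}
C\le N^2\mu .
\label{eq:ceiling}
\end{equation}
By increasing $\xi$ and $m$, the sorter design thus approaches the largest two-pass rate and unit efficiency simultaneously. At $\xi=10$ its rate exceeds 93\% of the ceiling.

A fixed number of passes with round lenses cannot do this. Suppose that all beams are round coaxial Gaussians without walk-off. Suppose also that the relays are lossless, rotationally symmetric lens systems whose only spectral effect is a phase and a delay. The passes may differ in length, focusing and pump power. If each has matched focusing, then
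\begin{equation}
\eta_s\le1-(k_s/k_p)^{2N},
\label{eq:lensbound}
\end{equation}
which the lens design attains. For arbitrary focusing, demand $\eta_s,\eta_i\ge1-\epsilon$ and let $\epsilon\to0$ at fixed $N$. The largest possible rate obeys
\begin{equation}
C_{\max}=O(\epsilon^{1/(2N)})\ \text{ in general},\qquad
C_{\max}=\Theta(N^2\mu\,\epsilon^{1/N})\ \text{ for identical passes with compensated delays}.
\label{eq:exponent}
\end{equation}
The single-crystal trade-off is therefore linear in $\epsilon$. A second identical crystal and lenses soften it to a square root, and the sorter design removes it.

The method also applies to the crystal of Ref.~\cite{tang}: 6~mm of BBO, pumped at 405~nm and emitting at 760~nm and 867~nm. Here the pump walks off by about 0.4~mm. We take a pump that is wide in the walk-off plane, and focus all beams in the other plane at $\xi=3$, near the Boyd--Kleinman value~\cite{bk}. For these beams one pass has $\eta_s,\eta_i\le90$\%. With $M=4$, both efficiencies are at least 99.6\% (see Methods). The rate rises fourfold with one sorter, or sixteenfold with four lens-coupled passes.

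The sorter design tolerates modest imperfections. Let the relay transmit each photon with probability $T$ and introduce a phase error $\gamma$ between the passes. Reduce the pump amplitude in the second pass by a factor $T$ to balance them. If $\eta^{(1)}$ and $\eta^{(M)}$ denote the single-pass and ideal efficiencies of either arm, then
\begin{equation}
C=4T^2\cos^2\frac\gamma2\;C_1,\qquad
\frac1\eta=\frac1{\eta^{(M)}}+\Big(\frac1{\eta^{(1)}}-\frac1{\eta^{(M)}}\Big)\tan^2\frac\gamma2+\frac{1-T}{4T\eta^{(1)}\cos^2(\gamma/2)} .
\label{eq:loss}
\end{equation}
For matched degenerate beams with $m=1$, $T=0.99$ and $\gamma=0.1$~rad, this gives $C=3.9\,C_1$ and $\eta=99.2$\%.

\section*{Outlook}

Two equal stages of this kind, pumped coherently and combined with orthogonal polarizations, would emit polarization-entangled pairs with the same efficiency and rate per unit pump power.

The price is optical complexity. The relay needs low loss, interferometric stability and dispersion compensation across the detected band. Coherent multi-pass frequency conversion~\cite{kovalenko} and radial mode sorting~\cite{zhou,gu} have been demonstrated separately. We have not shown that they can be combined at the required loss, or within the volume and thermal limits of a nanosatellite. The lens design avoids the sorter and may be the easier first test.

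\section*{Methods}

\subsection*{The sorter relay}

A balanced interferometer with $R(\varphi)$ in one arm and the identity in the other applies $[1\pm R(\varphi)]/2$ at its two outputs. Interferometer $l=1,\dots,m$ uses $\varphi=2\pi/2^l$ and receives the orders divisible by $2^{l-1}$. On these orders $R=\pm1$. The plus port therefore carries exactly the multiples of $2^l$, and it feeds the next interferometer.

After the last plus port we apply $R(2\pi/2^{m+1})$. This equals $+1$ on multiples of $M=2^{m+1}$ and $-1$ on the other multiples of $2^m$. Each minus port receives a phase $\pi$. All paths are given equal delays and sent back through the interferometers, which recombine them without loss. The result is $2\Pi_M-1$.

\subsection*{Round Gaussian beams}

Up to a phase, $u_j=\sqrt{a_j/\pi}\,e^{-A_j|x|^2/2}$. Here $A_j=k_j/q_j$, $a_j=\operatorname{Re}A_j$ and $q_j=b_j+i(z-z_j)$, with Rayleigh range $b_j$ and focus $z_j$. Define
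\begin{equation}
\Gamma=A_p+\bar A_s+\bar A_i,\qquad
r_s=\frac{A_p+\bar A_s-A_i}{\Gamma},\qquad
r_i=\frac{A_p+\bar A_i-A_s}{\Gamma}.
\label{eq:r}
\end{equation}
The overlap $\Omega(z)=\int u_p\bar u_s\bar u_i\,d^2x$ satisfies $|\Omega|^2=4a_pa_sa_i/(\pi|\Gamma|^2)$.

The orthonormal radial idler modes are $v_n=u_iL_n(a_i|x|^2)$, up to Gouy phases linear in $n$. The Laguerre generating function is $\sum_nr^nL_n(X)=(1-r)^{-1}e^{-rX/(1-r)}$. Since $r_s/(1-r_s)=(A_p+\bar A_s-A_i)/2a_i$, it gives
\begin{equation}
u_p\bar u_s=\Omega\sum_{n\ge0}r_s^{\,n}v_n ,\qquad |r_s|<1 .
\label{eq:geom}
\end{equation}
By Eq.~(\ref{eq:state}), the components of $h_\Delta$ are the Fourier transforms in $z$ of these coefficients, with the Gouy phases restored. Equation~(\ref{eq:cancel}) and Plancherel's theorem yield
\begin{equation}
C=N^2\int_{-L/2}^{L/2}|\Omega|^2dz,\qquad
S_s=N^2\int_{-L/2}^{L/2}\frac{|\Omega|^2\,dz}{1-|r_s|^{2M}} .
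\label{eq:general}
\end{equation}
For matched focusing, $\Gamma=2a_p$, $r_s=k_s/k_p$ and $|\Omega|^2=\mu b/[\pi(b^2+z^2)]$. This proves Eq.~(\ref{eq:main}).

In poled or anisotropic crystals the pump diffracts with a wavenumber $\kappa$ that differs from $k_s+k_i$. Equation~(\ref{eq:general}) still holds. For equal Rayleigh ranges and $\tau=z/b$,
\begin{equation}
|r_s|^2=\frac{(\kappa+k_s-k_i)^2+\tau^2(\kappa-k_s-k_i)^2}{(\kappa+k_s+k_i)^2+\tau^2(\kappa-k_s-k_i)^2}.
\label{eq:kappa}
\end{equation}
For degenerate photons, $\xi\le3$ and a 2\% difference, $|r_s|^2<0.26$. The efficiency at $M=4$ then remains above 99.5\%.

\subsection*{The rate ceiling}

Consider one pass, and insert a nonlinearity profile $|\chi(z)|\le1$ in Eq.~(\ref{eq:state}). Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation}
C_1=\int|\chi\Omega|^2dz\le\int_{-\infty}^{\infty}dz\int d^2x\,|u_su_i|^2 .
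\label{eq:cs}
\end{equation}
Only the norm of the pump enters, so pump walk-off is allowed. The right side is at most $\mu$. This is an unequal-mass form of a known space-time estimate~\cite{ozawa}, and we include the short proof.

Write the transverse momenta as $k_sQ/k_p+p$ and $k_iQ/k_p-p$, a change of variables with unit Jacobian. Let $f(Q,p)$ be the product of the two angular spectra at $z=0$, and let $f_{\rm av}$ be its average over the direction of $p$. With $E=|p|^2/2\mu$, the transverse Fourier transform of $u_su_i$ is
\[
\frac{e^{-i|Q|^2z/2k_p}}{2\pi}\int d^2p\,f\,e^{-iEz}=\mu\,e^{-i|Q|^2z/2k_p}\int_0^\infty dE\,f_{\rm av}\,e^{-iEz}.
\]
By Plancherel's theorem in $z$, the right side of Eq.~(\ref{eq:cs}) equals
\[
2\pi\mu^2\int|f_{\rm av}|^2\,dE\,d^2Q=\mu\|f_{\rm av}\|^2\le\mu .
\]

For $N$ passes, trace the collection modes back through the relays. In each pass they become fixed modes of norm at most one, multiplied by spectral factors of modulus at most one. The pair amplitude is thus a sum of $N$ functions of $\Delta$, each of squared norm at most $\mu$. The triangle inequality gives Eq.~(\ref{eq:ceiling}).

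\subsection*{Limits for lens relays}

Fourier transform the heralded state from $\Delta$ to its conjugate variable $t$. Each pass contributes at $t$ through at most one plane, whose position is $t$ plus a constant set by the delays. A round lens system maps radial modes to radial modes with a phase linear in $n$. By Eq.~(\ref{eq:geom}), the amplitude of order $n$ at $t$ is
\[
f_n=\sum_{l=1}^Nc_l\zeta_l^{\,n},
\]
where $|c_l|\le|\Omega|$ and $|\zeta_l|=|r_s|$, evaluated in pass $l$. We have $C=\int|f_0|^2dt$ and $S_s-C=\int D\,dt$, where $D=\sum_{n\ge1}|f_n|^2$.

We first use a standard Hardy-space argument. The Blaschke product
\[
B(w)=\prod_l\frac{w-\zeta_l}{1-\bar\zeta_lw}=\sum_nB_nw^n
\]
has unit modulus on the unit circle, so $\sum_n|B_n|^2=1$. Also $\sum_nB_nf_n=\sum_lc_lB(\zeta_l)=0$. Put $\Lambda=|B_0|^2=\prod_l|\zeta_l|^2$. The Cauchy--Schwarz inequality gives
\begin{equation}
\Lambda|f_0|^2\le(1-\Lambda)D .
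\label{eq:blaschke}
\end{equation}
For matched passes $\Lambda=(k_s/k_p)^{2N}$, and integration over $t$ proves Eq.~(\ref{eq:lensbound}).

Next we show that planes with small $r_s$ contribute few pairs. For any one pass and $0<\delta\le1/2$,
\begin{equation}
\int_{|r_s|\le\delta}|\Omega|^2dz\le k_i\delta,\qquad
\int_{|r_s|,|r_i|\le\delta}|\Omega|^2dz\le16\mu\delta^2 .
\label{eq:sublevel}
\end{equation}
To prove this, let $X=q_p+\bar q_s$ and write $w=r_sq_i/\bar q_i=P_s/P$, where
\[
P_s=k_sXq_i+k_i(q_i-q_p)\bar q_s,\qquad P=k_sX\bar q_i+k_i(\bar q_i+q_p)\bar q_s .
\]
The quantities $X$, $q_i-q_p$ and $\bar q_i+q_p$ do not depend on $z$, so $P_s$ and $P$ are linear in $z$. Direct expansion gives
\[
P_s'P-P_sP'=2ib_ik_sk_pX^2,\qquad |\Omega|^2=\frac{4k_pk_sk_ib_pb_sb_i}{\pi|P|^2}.
\]
Therefore
\[
|\Omega|^2dz=\frac{k_iJ}{2\pi}\,|dw|,\qquad J=\frac{4b_pb_s}{|X|^2}\le1 .
\]
As a nonconstant M\"obius function of $z$, $w$ runs at most once around a circle. The part of a circle inside $|w|\le\delta$ is a convex arc of length at most $2\pi\delta$. The first integral in Eq.~(\ref{eq:sublevel}) is thus at most $k_iJ\delta$.

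For the second bound, choose a plane where $|r_s|,|r_i|\le\delta$; if there is none, the integral vanishes. By symmetry assume $a_s\ge a_i$ there. The identity $\Gamma(r_s+r_i)=2(a_p+i\operatorname{Im}\Gamma)$ gives $a_p/(a_p+a_s+a_i)\le\delta$, and hence $a_p/a_s\le4\delta$. The constant $J$ can be evaluated in this plane:
\[
J=\frac{4\operatorname{Re}(1/q_p)\operatorname{Re}(1/q_s)}{|1/q_p+1/\bar q_s|^2}\le\frac{4a_pk_s}{a_sk_p}.
\]
Thus $k_iJ\delta\le16\mu\delta^2$, as claimed.

We can now prove Eq.~(\ref{eq:exponent}). Put $\epsilon'=\epsilon/(1-\epsilon)$, so that $\int D\,dt\le\epsilon'C$ for each arm. For general passes, define at each $t$
\[
F(w)=\prod_{l:\,|\zeta_l|>\delta}(1-w/\zeta_l)=1+\sum_{n\ge1}F_nw^n .
\]
Its coefficients obey $\sum_n|F_n|\le(2/\delta)^N$, and $|F(\zeta_l)|\le2^N$ whenever $|\zeta_l|\le\delta$. Moreover,
\[
f_0=-\sum_{n\ge1}F_nf_n+\sum_{l:\,|\zeta_l|\le\delta}c_lF(\zeta_l).
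\]
Taking norms in $t$ and using Eq.~(\ref{eq:sublevel}) gives $\sqrt C\le(2/\delta)^N\sqrt{\epsilon'C}+2^NN\sqrt{k_i\delta}$. The choice $\delta=2(4\epsilon')^{1/(2N)}$ yields $C\le4^{N+1}N^2k_i\delta$, which is the first claim.

For identical passes with compensated delays, $|f_0|\le N|\Omega|$ and $\Lambda=|r_s|^{2N}$. Set $\delta^{2N}=4\epsilon'$. By Eq.~(\ref{eq:blaschke}), planes with $|r_s|>\delta$ carry at most $C/4$, and so do planes with $|r_i|>\delta$. The remaining planes carry at most $16N^2\mu\delta^2$. Hence $C\le32N^2\mu(4\epsilon')^{1/N}$.

To attain this order, use the lens design with centered foci, $A_s(0)=A_i(0)=\delta\mu/L$ and $A_p(0)=\delta^2\mu/L$. Throughout the crystal $A_j(z)=A_j(0)[1+O(\delta)]$, so $|r_s|,|r_i|\le c\delta$ for an absolute constant $c$. Equation~(\ref{eq:general}) gives $C=N^2\mu\delta^2[1+O(\delta)]/\pi$ and a loss of at most $(c\delta)^{2N}$. Taking $c\delta=\epsilon^{1/(2N)}$ completes the proof.

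\subsection*{BBO with walk-off}

We adopt the rounded parameters $k_s=13.7~\mu$m$^{-1}$, $k_i=12.0~\mu$m$^{-1}$ and $L=6$~mm. The pump is displaced along $x$ by $\rho z$, with $\rho=0.067$. Along $y$ it diffracts with $\kappa=22.9~\mu$m$^{-1}$. All foci are centered. Along $y$ the three Rayleigh ranges are 1~mm. Along $x$ the collection modes have Rayleigh range $b=40$~mm, and the pump has waist $w_p=300~\mu$m. The mode number is $\hat n=n_x+n_y/2$.

The field $u_p\bar u_s$ factorizes in $x$ and $y$. For each coordinate, define $\Gamma$ and $r=r_s$ by Eq.~(\ref{eq:r}). Integrating $u_p\bar u_s\bar u_i$ against the Hermite generating function $e^{\sqrt{2a_i}\,xt-t^2/2}$ shows that the amplitude of order $n$, relative to order zero, is
\[
\alpha_n=\sqrt{n!}\;[t^n]\,e^{\beta t-rt^2/2}.
\]
Here $\beta=\sqrt{2a_i}\,A_p\rho z/\Gamma$ along $x$, and $\beta=0$ along $y$. Replacing $\beta$ and $-r$ by upper bounds $\beta_0$ and $r_0$ on their moduli can only increase $|\alpha_n|$. By Mehler's formula, the resulting bounds on $|\alpha_n|^2$ have generating function $(1-r_0^2s^2)^{-1/2}\exp[\beta_0^2s/(1-r_0s)]$.

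Along $y$, Eq.~(\ref{eq:kappa}) with $|\tau|\le3$ gives $0.19\le|r|^2\le0.28$ for both arms. The $y$ factor alone limits the single-pass efficiency to $\sqrt{1-0.19}=0.90$.

Along $x$, $\Gamma=A_p+k_p/(b-iz)$. The two terms differ in phase by less than $\pi/2$, so $|\Gamma|\ge k_p/|b-iz|$. Also $|A_p|\le2/w_p^2$. For both arms and all planes,
\[
|r|\le\sqrt{\Big(\frac{k_s-k_i}{k_p}\Big)^2+\Big(\frac L{2b}\Big)^2}+\frac{2|b+iL/2|}{k_pw_p^2}<0.135,\qquad
|\beta|^2\le\frac{2k_sb\rho^2L^2}{k_p^2w_p^4}<0.034 .
\]
In every plane, the weight of $\hat n=n$ relative to $\hat n=0$ is therefore at most the coefficient $g_n$ in
\[
G(s)=\frac{\exp[0.034s/(1-0.135s)]}{\sqrt{(1-0.28s)(1-0.135^2s^2)}}=\sum_ng_ns^n .
\]
To five decimals, $g_1=0.17400$, $g_2=0.04844$, $g_3=0.01095$ and $G(1)=1.23708$. Thus $\sum_{n\ge4}g_n<0.0038$. Integrating over $z$ and using Eq.~(\ref{eq:cancel}) with $M=4$ gives $1/\eta<1.0038$ for both arms.

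\subsection*{Loss and phase error}

A first-pass signal reaches its fiber with amplitude $\sqrt T$. Its idler survives the relay with amplitude $\sqrt T$, or is lost into an orthogonal mode with amplitude $\sqrt{1-T}$. Adding the second pass gives a surviving heralded state $T(1+e^{i\gamma}U)h_\Delta$, together with a lost part of squared norm $T(1-T)\|h_\Delta\|^2$. The factor $1+e^{i\gamma}U$ has squared modulus $4\cos^2(\gamma/2)$ on the range of $\Pi_M$, and $4\sin^2(\gamma/2)$ on its complement. Substitution in Eq.~(\ref{eq:rates}) gives Eq.~(\ref{eq:loss}).

\end{document}
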